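\documentclass[11pt]{amsart}
\usepackage{amsmath, amssymb, amsthm}

\newcommand\R{\mathbb{R}}
\newcommand\Z{\mathbb{Z}}
\newcommand\Ex{\mathbb{E}}
\newcommand\dee{\mathrm{d}}
\newcommand\conv{\operatorname{conv}}
\newcommand\flags{\operatorname{Flags}}
\newcommand\vol{\operatorname{vol}}
\newcommand\Emin{E_{\inf}}
\newcommand\dotprod[2]{\langle #1, #2 \rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}

\title[Real zeros of random sparse systems and flags]
{Real zeros of random sparse systems\\ and the flags of the Newton polytope}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
We consider $n$ random polynomials in $n$ variables, with prescribed supports
and independent centered Gaussian coefficients. We ask how many positive zeros
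the supports force on average, whatever the variances.

When the polynomials are identically distributed, we prove that the expected
number is at least the number of flags of the Newton polytope divided by
$2^n(n+1)!$. Equality holds exactly when the support is the vertex set of a
simplex.

For arbitrary supports, we determine the infimum of the expectation over all
variances up to a factor $(\pi/\sqrt3)^n$: it is governed by the least number
of mixed cells in a regular mixed subdivision. This answers, for lower bounds,
a question of Malajovich.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the real zeros of random sparse polynomial systems.
Fix non-empty finite sets $A_1,\dots,A_n\subset\R^n$, the \emph{supports}, and
functions $c_i\colon A_i\to(0,\infty)$, the \emph{variances}. Let
\begin{equation*}
F_i(x) := \sum_{a\in A_i} \sqrt{c_i(a)}\,\xi_{i,a}\,x^a,
\qquad i\in\{1,\dots,n\},
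\end{equation*}
where the $\xi_{i,a}$ are independent standard Gaussian variables.
We write $E(A_1,\dots,A_n;c)$ for the expected number of common zeros of the
$F_i$ in $\R_{>0}^n$. If the exponents are integers, then the expected number
of zeros in $(\R\setminus\{0\})^n$ is $2^n$ times this.
The system is \emph{unmixed} if all the $F_i$ have the same support $A$ and the
same variances $c$, in which case we write $E(A;c)$.

Over the complex numbers, the variances play no role: by Bernstein's
theorem~\cite{bernstein}, the number of zeros in the torus is the normalized
mixed volume of the Newton polytopes $\conv A_i$.
Over the reals, they matter a great deal. For dense systems with
orthogonally invariant variances, the expected number of real zeros is the
square root of the B\'ezout number~\cite{shub_smale, edelman_kostlan}, and there
are related results for multihomogeneous systems~\cite{rojas, mclennan}.
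This led Malajovich~\cite{malajovich} to ask whether, for sparse systems, the
expectation can be bounded in terms of the mixed volume or of some other
geometric invariant of the supports.

Several upper bounds are known in terms of the numbers $t_i:=|A_i|$ of
monomials. B\"urgisser, Erg\"ur, and Tonelli-Cueto~\cite{betc} treated unmixed
systems, B\"urgisser~\cite{burgisser} treated mixed systems with unit variances,
and Erg\"ur, Telek, and Tonelli-Cueto~\cite{ett} obtained the bound
$4^{-n}\prod_i t_i(t_i-1)$ in general.
Less is known in the other direction. There are lower bounds for special
supports and variances~\cite{mclennan, jindal, burgisser, malajovich}, and
Mathis~\cite{mathis} derives one by rewriting the expectation as an integral
over the Newton polytope. We are not aware of any earlier lower bound that holds
for all variances and grows with the combinatorial complexity of the supports.
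The mixed volume cannot provide one, since an unmixed system supported on the
vertices of a simplex, however large, has $2^{-n}$ positive zeros on average.

We therefore study the following form of Malajovich's question.

\begin{question}
\label{q:main}
Which invariant of the supports governs the infimum, over all variances, of the
expected number of positive zeros?
\end{question}

We denote this infimum by $\Emin(A_1,\dots,A_n)$, and the infimum over unmixed
systems with support $A$ by $\Emin(A)$.

In the unmixed case, there is a sharp inequality involving only the face lattice
of the Newton polytope. A \emph{flag} of an $n$-dimensional polytope $P$ is a
chain of faces $f_0\subset\dots\subset f_n$ with $\dim f_j=j$.
Let $\flags(P)$ be the set of these.

\begin{theorem}
\label{thm:flags}
Let $A\subset\R^n$ be a finite set whose convex hull $P$ has dimension $n$.
Then, for all variances $c$,
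\begin{equation*}
E(A;c) \geq \frac{|\flags(P)|}{2^n\,(n+1)!}.
\end{equation*}
Equality holds if and only if $|A|=n+1$.
\end{theorem}

Every vertex of $P$ belongs to at least $n!$ flags, so the following is
immediate.

\begin{corollary}
If $A\subset\Z^n$, and $P$ has dimension $n$ and $V$ vertices, then every
unmixed system with support $A$ has on average at least $V/(n+1)$ zeros in
$(\R\setminus\{0\})^n$.
\end{corollary}

The number of flags is known to appear as the leading coefficient in several
asymptotic formulas, for instance for floating bodies~\cite{schutt} and for
random polytopes~\cite{barany_buchta}. No limit is taken in
Theorem~\ref{thm:flags}.

When the supports differ, the face lattices do not suffice, because the relative
position of the Newton polytopes matters. A generic lifting of the supports
induces a regular mixed subdivision of the Minkowski sum of the Newton
polytopes. Its \emph{mixed cells} are parallelotopes, and their volumes add up to
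the number of complex zeros~\cite{huber_sturmfels}. Let $\mu(A_1,\dots,A_n)$ be
the least number of mixed cells in such a subdivision; precise definitions are
in section~\ref{sec:preliminaries}. Our second theorem says that, over the reals,
one should count these cells instead of measuring them.

\begin{theorem}
\label{thm:mixed}
For all supports $A_1,\dots,A_n\subset\R^n$,
\begin{equation*}
\Big(\frac{\sqrt3}{2\pi}\Big)^n \mu(A_1,\dots,A_n)
   \leq \Emin(A_1,\dots,A_n)
   \leq \frac{1}{2^n}\,\mu(A_1,\dots,A_n).
\end{equation*}
\end{theorem}

The two sides differ by a factor smaller than $1.82^n$, however many monomials
there are. The upper bound is an averaged form of Viro's construction, as
extended to systems by Sturmfels~\cite{sturmfels}. The main content is the lower
bound, which says that no choice of variances does much better than that
construction.

The same method applies to unmixed systems. Let $\tau(A)$ be the least number of
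$n$-simplices in a regular triangulation of $\conv A$ with vertices in $A$.

\begin{theorem}
\label{thm:unmixed}
If $\conv A$ has dimension $n$, then
\begin{equation*}
(8\pi)^{-n/2}\,\tau(A) \leq \Emin(A) \leq 2^{-n}\,\tau(A).
\end{equation*}
\end{theorem}

A pulling triangulation of $P$ is regular, and its simplices are indexed by a
subset of the flags~\cite{triangulations}. So $\tau(A)\leq|\flags(P)|$, and
Theorem~\ref{thm:flags} is optimal for \emph{every} support, up to a factor
depending only on $n$.

Finally, we show that the flags continue to force zeros when the equations have
nothing in common but their Newton polytope.

\begin{theorem}
\label{thm:common}
Assume that $\conv A_i=P$ for all $i$, where $P$ has dimension $n$. Then
$\mu(A_1,\dots,A_n)\geq|\flags(P)|/(2^n n!)$. Hence, for all variances,
\begin{equation*}
E(A_1,\dots,A_n;c)
    \geq \Big(\frac{\sqrt3}{4\pi}\Big)^n\,\frac{|\flags(P)|}{n!}.
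\end{equation*}
\end{theorem}

The bound on $\mu$ is attained by the cross-polytope.

Being uniform in the variances, the lower bounds of Theorems~\ref{thm:mixed}
and~\ref{thm:common} extend, by conditioning, to independent coefficients that
are scale mixtures of centered Gaussians. This includes the centered Laplace,
Student, and symmetric stable laws.

\subsection{Plan of the paper}
Section~\ref{sec:preliminaries} recalls the Kac--Rice formula and the language
of liftings. In section~\ref{sec:fisher}, we interpret $E(A;c)$ as a volume in
the Fisher metric, and in section~\ref{sec:flags} we share this volume among the
flags to prove Theorem~\ref{thm:flags}.
The upper bounds of Theorems~\ref{thm:mixed} and~\ref{thm:unmixed} are proved in
section~\ref{sec:degenerate}, and the lower bounds in section~\ref{sec:random},
by means of a random lifting. Section~\ref{sec:common} contains the proof of
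Theorem~\ref{thm:common}. Examples are given in section~\ref{sec:examples}, and
section~\ref{sec:questions} lists what remains open.

\section{Preliminaries}
\label{sec:preliminaries}

\subsection{The Kac--Rice formula}

We use the coordinates $y_j:=2\log x_j$ on the positive orthant.
A support $A$ with variances $c$ determines, for each $y\in\R^n$, a probability
measure on $A$, namely
\begin{equation*}
p_y(a) := \frac{c(a)\,e^{\dotprod ay}}{\sum_{b\in A}c(b)\,e^{\dotprod by}}.
\end{equation*}
Let $m(y)$ be its mean and $\Sigma(y)$ its covariance matrix.
The objects associated to $(A_i,c_i)$ carry an extra index $i$.

The Kac--Rice formula~\cite[Theorem~6.2 and Proposition~6.5]{azais_wschebor}
states the following. Let $G\colon\R^n\to\R^n$ be a Gaussian field with smooth
paths, such that $G(y)$ is a non-degenerate Gaussian vector for each $y$, with
density $\rho_y$. Then, almost surely, all zeros of $G$ are non-degenerate, and
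their expected number is
\begin{equation*}
\int_{\R^n}\Ex\big(|\det DG(y)| \bigm| G(y)=0\big)\,\rho_y(0)\,\dee y.
\end{equation*}

\begin{lemma}
\label{lem:kac_rice}
Let $g_1(y),\dots,g_n(y)$ be independent centered Gaussian vectors with
covariance matrices $\Sigma_1(y),\dots,\Sigma_n(y)$. Then,
\begin{equation*}
E(A_1,\dots,A_n;c)
   = (8\pi)^{-n/2}\int_{\R^n}
        \Ex\big|\det\big(g_1(y),\dots,g_n(y)\big)\big|\,\dee y.
\end{equation*}
\end{lemma}

\begin{proof}
The function $G_i(y):=\sum_a\xi_{i,a}\sqrt{p_{i,y}(a)}$ has the same zeros as
$F_i$, and is standard Gaussian at each point. Its gradient is
\begin{equation*}
\frac12\sum_{a\in A_i}\xi_{i,a}\sqrt{p_{i,y}(a)}\,\big(a-m_i(y)\big).
\end{equation*}
This vector has covariance $\Sigma_i(y)/4$, and is uncorrelated with $G_i(y)$,
hence independent of it. Now apply the Kac--Rice formula, with
$\rho_y(0)=(2\pi)^{-n/2}$.
\end{proof}

We will compare expected determinants using the next lemma. It is a form of the
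monotonicity of mixed volumes of zonoids; see~\cite{vitale}.

\begin{lemma}
\label{lem:compare}
Let $\nu_1,\dots,\nu_n$ and $\nu'_1,\dots,\nu'_n$ be finite measures on $\R^n$
with finite first moments. Assume that
$\int|\dotprod vu|\,\dee\nu_i(v)\leq\int|\dotprod vu|\,\dee\nu'_i(v)$,
for all $i$ and all $u\in\R^n$. Then,
\begin{equation*}
\int|\det(v_1,\dots,v_n)|\,\dee\nu_1\cdots\dee\nu_n
   \leq \int|\det(v_1,\dots,v_n)|\,\dee\nu'_1\cdots\dee\nu'_n.
\end{equation*}
\end{lemma}

\begin{proof}
With the other columns fixed, the determinant is a linear function of $v_i$.
So we may replace the measures one at a time.
\end{proof}

\subsection{Liftings and cells}

We treat two cases together. In the \emph{mixed case}, there are $r:=n$ supports
and we put $k:=1$. In the \emph{unmixed case}, there is $r:=1$ support and we put
$k:=n$.

Let $\sigma=(\sigma_1,\dots,\sigma_r)$ be a tuple of non-empty sets
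$\sigma_i\subset A_i$, and pick a point $a_i$ in each $\sigma_i$.
We say that $\sigma$ is \emph{independent} if the vectors $a-a_i$, with
$1\leq i\leq r$ and $a\in\sigma_i\setminus\{a_i\}$, form a linearly independent
family. If moreover $|\sigma_i|=k+1$ for all $i$, then we call $\sigma$ a
\emph{candidate}. In this case there are exactly $n$ vectors, and we let
$D(\sigma)$ be the absolute value of their determinant. None of this depends on
the choice of the $a_i$.

A \emph{lifting} is a tuple $\omega$ of functions $\omega_i\colon A_i\to\R$.
Denote by $A_i(y)$ the subset of $A_i$ on which $\omega_i(a)+\dotprod ay$ is
maximal. The lifting is \emph{generic} if $(A_1(y),\dots,A_r(y))$ is independent
for every $y\in\R^n$. Almost every lifting is generic. Indeed, a linear
dependence among the vectors $a-a_i$, with $a,a_i\in A_i(y)$, implies the same
dependence among the numbers $\omega_i(a)-\omega_i(a_i)$, and so the non-generic
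liftings lie in finitely many hyperplanes.

For each candidate $\sigma$, there is a unique point $y_\sigma$ at which
$\omega_i(a)+\dotprod a{y_\sigma}$ is constant on $\sigma_i$, for every $i$.
The candidate is a \emph{cell} of $\omega$ if $A_i(y_\sigma)=\sigma_i$ for all
$i$. When $\omega$ is generic, it is enough that
$A_i(y_\sigma)\supset\sigma_i$ for all $i$.

The cells of a generic lifting are the mixed cells of a regular mixed
subdivision in the mixed case, and the $n$-simplices of a regular triangulation
in the unmixed case. We define $\mu(A_1,\dots,A_n)$ and $\tau(A)$, respectively,
to be the least number of cells of a generic lifting.

\subsection{Coordinates adapted to a candidate}

Let $\Delta_k$ be the open simplex of positive probability vectors
$q=(q_0,\dots,q_k)$, with the measure $\dee q:=\dee q_1\cdots\dee q_k$.
Given variances and a candidate $\sigma$, set
\begin{equation*}
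\pi_i(y):=p_{i,y}(\sigma_i),
\qquad\text{and}\qquad
W_\sigma(y):=\prod_{i=1}^r\prod_{a\in\sigma_i}p_{i,y}(a).
\end{equation*}
Let $q^\sigma(y)\in\Delta_k^r$ be the point with coordinates
$q_{i,a}:=p_{i,y}(a)/\pi_i(y)$, where $a\in\sigma_i$.

\begin{lemma}
\label{lem:coordinates}
The map $q^\sigma\colon\R^n\to\Delta_k^r$ is a diffeomorphism, and its absolute
Jacobian is
\begin{equation*}
D(\sigma)\prod_{i,a}q_{i,a}
    = D(\sigma)\,W_\sigma(y)\prod_i\pi_i(y)^{-k-1}.
\end{equation*}
\end{lemma}

\begin{proof}
The $n$ quantities $s_{i,a}:=\log(q_{i,a}/q_{i,a_i})$ are affine functions of
$y$, with linear parts $a-a_i$. So they form a coordinate system on $\R^n$, with
absolute Jacobian $D(\sigma)$. For each $i$, the passage from the $s_{i,a}$ to
the $q_{i,a}$ is a diffeomorphism from $\R^k$ to $\Delta_k$. Its derivative is
the matrix $(q_j\delta_{jl}-q_jq_l)_{1\leq j,l\leq k}$, which has determinant
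$q_0\cdots q_k$.
\end{proof}

\section{Properties of the Fisher volume}
\label{sec:fisher}

In this section and the next, the system is unmixed and $P:=\conv A$ has
dimension $n$, so that $\Sigma(y)$ is positive definite.

The \emph{Fisher metric} on the simplex of positive probability vectors on a
finite set is $\sum_a \dee p(a)^2/p(a)$. On $\Delta_k$, its volume element is
$\dee\!\vol=(q_0\cdots q_k)^{-1/2}\,\dee q$, and Dirichlet's integral gives the
total volume
\begin{equation*}
J_k := \frac{\pi^{(k+1)/2}}{\Gamma\big(\frac{k+1}{2}\big)}.
\end{equation*}
The derivative of $p_y(a)$ in the direction $u$ is $p_y(a)\dotprod{a-m(y)}u$.
Hence, the pull-back of the Fisher metric by $y\mapsto p_y$ is $\Sigma(y)$.
We call
\begin{equation*}
J(A;c) := \int_{\R^n}\sqrt{\det\Sigma(y)}\,\dee y
\end{equation*}
the \emph{Fisher volume}; in statistics it is known as the Jeffreys integral.
The following formula is due to Edelman and Kostlan~\cite{edelman_kostlan}.

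\begin{proposition}
\label{prop:volume}
We have $E(A;c)=2^{-n}J(A;c)/J_n$.
\end{proposition}

\begin{proof}
The expected absolute determinant of a standard Gaussian $n\times n$ matrix is
$2^{n/2}\,\Gamma(\frac{n+1}2)/\sqrt\pi=(2\pi)^{n/2}/J_n$. The integrand in
Lemma~\ref{lem:kac_rice} is this number times $\sqrt{\det\Sigma(y)}$.
\end{proof}

The property of the Fisher metric on which we rely is that it contracts when
outcomes are merged; see \v Cencov~\cite{cencov}.

\begin{lemma}
\label{lem:merge}
Let $B_0,\dots,B_n$ be a partition of $A$ into non-empty sets, and define
$q\colon\R^n\to\Delta_n$ by $q_j(y):=p_y(B_j)$. Then, at every point $y$, the
density of the pull-back of $\dee\!\vol$ by $q$ is at most
$\sqrt{\det\Sigma(y)}$. The inequality is strict if $|A|>n+1$.
\end{lemma}

\begin{proof}
By the Cauchy--Schwarz inequality, we have for each $j$ that
\begin{equation*}
\frac{\dee q_j^2}{q_j} \leq \sum_{a\in B_j}\frac{\dee p_y(a)^2}{p_y(a)}.
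\end{equation*}
Equality holds in a direction $u$ only if $\dotprod au$ is constant on $B_j$.
Summing over $j$, we see that the metric pulled back by $q$ is at most
$\Sigma(y)$. If some $B_j$ has two points, then it is not equal to $\Sigma(y)$,
and so has a strictly smaller determinant.
\end{proof}

We also record the expansion
\begin{equation}
\label{eqn:cauchy_binet}
\det\Sigma(y) = \sum_\sigma D(\sigma)^2\,W_\sigma(y),
\end{equation}
where the sum is over the candidates. It is the Cauchy--Binet formula applied to
the matrix $\sum_a p_y(a)\,(1,a)(1,a)^T$, whose determinant is $\det\Sigma(y)$.

\section{Sharing the volume among the flags}
\label{sec:flags}

We associate to each flag a copy of $\Delta_n$ and a weight function on $\R^n$.
The weights will sum to at most $1$, and each will account for a fraction
$1/(n+1)!$ of the volume of its simplex.

Let $f$ be a flag of $P$, and put $f_{-1}:=\emptyset$. The \emph{level} of a
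point of $P$ is the least $j$ such that the point lies in $f_j$. Let $B^f_j$ be
the set of points of $A$ of level $j$. This set is non-empty, since $A$ contains
the vertices of $P$. Define
\begin{equation*}
q^f\colon\R^n\to\Delta_n,
\qquad
q^f(y):=\big(p_y(B^f_0),\dots,p_y(B^f_n)\big).
\end{equation*}

\begin{lemma}
\label{lem:diffeo}
For each flag $f$, the map $q^f$ is a diffeomorphism.
\end{lemma}

\begin{proof}
For $j\in\{1,\dots,n\}$, choose an affine function $\ell_j$ that is zero on
$f_{j-1}$ and positive on the rest of $P$. Its linear part $u_j$ vanishes on the
directions of $f_{j-1}$, but not on those of $f_j$. So $u_1,\dots,u_n$ is a basis,
and we may write $y=\sum_j t_ju_j$. Then $q^f(y)$ is proportional to
$(M_0,\dots,M_n)$, where
\begin{equation*}
M_j := \sum_{a\in B^f_j}c(a)
         \exp\big(t_1\ell_1(a)+\dots+t_j\ell_j(a)\big).
\end{equation*}
We have used here that $\ell_l$ vanishes on $B^f_j$ when $l>j$.

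The number $M_0$ is constant. For $j\geq1$, the function $M_j$ depends only on
$t_1,\dots,t_j$. Since $\ell_j$ is positive on $B^f_j$, it has positive
derivative in $t_j$, and it runs from $0$ to $\infty$ as $t_j$ runs over $\R$.
Thus $t\mapsto(M_1,\dots,M_n)$ is a triangular diffeomorphism from $\R^n$ to
$\R_{>0}^n$. The lemma follows upon normalizing.
\end{proof}

For $q\in\Delta_n$, let
\begin{equation*}
w(q) := \prod_{j=0}^{n}\frac{q_j}{q_j+q_{j+1}+\dots+q_n}.
\end{equation*}
This is the Plackett--Luce probability~\cite{luce, plackett_permutations} that
the indices come out in the order $0,1,\dots,n$ when they are drawn without
replacement with weights $q$. Its sum over all permutations of the coordinates
of $q$ is therefore $1$. These permutations preserve $\dee\!\vol$, and so
\begin{equation}
\label{eqn:share}
\int_{\Delta_n}w\,\dee\!\vol = \frac{J_n}{(n+1)!}.
\end{equation}

\begin{lemma}
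\label{lem:partition}
For all $y\in\R^n$, we have $\sum_{f\in\flags(P)}w\big(q^f(y)\big)\leq1$.
\end{lemma}

\begin{proof}
Regard $p_y$ as a measure on $P$. Then,
\begin{equation*}
w\big(q^f(y)\big)
   = \prod_{j=0}^n\frac{p_y(f_j\setminus f_{j-1})}{p_y(P\setminus f_{j-1})}.
\end{equation*}
Let $F\neq P$ be a face, possibly empty, and consider the faces $G\supset F$ of
dimension $\dim F+1$. Any two of them intersect exactly in $F$, so the sets
$G\setminus F$ are disjoint. Hence,
\begin{equation*}
\sum_G\frac{p_y(G\setminus F)}{p_y(P\setminus F)}\leq1.
\end{equation*}
We obtain the result by summing over $f_n$, then over $f_{n-1}$, and so on down
to $f_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:flags}]
We apply Lemma~\ref{lem:partition}, then Lemmas~\ref{lem:merge}
and~\ref{lem:diffeo}, and finally~\eqref{eqn:share}:
\begin{align*}
J(A;c)
  &\geq \sum_{f\in\flags(P)}\int_{\R^n}
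          w\big(q^f(y)\big)\sqrt{\det\Sigma(y)}\,\dee y \\
  &\geq \sum_{f\in\flags(P)}\int_{\Delta_n}w\,\dee\!\vol
   = \frac{|\flags(P)|}{(n+1)!}\,J_n.
\end{align*}
By Proposition~\ref{prop:volume}, this is the required inequality.

If $|A|>n+1$, then the second step is strict, since $w$ is positive.
If $|A|=n+1$, then each $q^f$ is an isometry onto $\Delta_n$, so $J(A;c)=J_n$.
As a simplex has $(n+1)!$ flags, equality holds in this case.
\end{proof}

\section{Degenerating the variances}
\label{sec:degenerate}

Here we prove the upper bounds. Fix a generic lifting $\omega$, and take the
variances $c_i:=e^{\beta\omega_i}$, where $\beta>0$. For each candidate $\sigma$,
let
\begin{equation*}
I_\sigma(\beta) := D(\sigma)\int_{\R^n}\sqrt{W_\sigma(y)}\,\dee y.
\end{equation*}

\begin{lemma}
\label{lem:limit}
We have $I_\sigma(\beta)\leq J_k^{\,r}$. If $\sigma$ is not a cell of $\omega$,
then $I_\sigma(\beta)$ tends to zero as $\beta$ tends to infinity.
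\end{lemma}

\begin{proof}
By Lemma~\ref{lem:coordinates},
\begin{equation*}
I_\sigma(\beta) = \int_{\Delta_k^r}\prod_i\pi_i(y)^{(k+1)/2}\,\dee\!\vol(q),
\end{equation*}
where $y$ is determined by $q^\sigma(y)=q$, and $\dee\!\vol$ is the product
measure. Since $\pi_i\leq1$, the first statement follows.

The point $y$ has the form $\beta y_\sigma+z(q)$, where $z(q)$ does not depend on
$\beta$. Suppose that $\sigma$ is not a cell. As $\omega$ is generic, there are
an index $i$ and a point $b\in A_i$ at which $\omega_i+\dotprod\cdot{y_\sigma}$
exceeds its value on $\sigma_i$ by some $\delta>0$. Then, for all $a\in\sigma_i$,
\begin{equation*}
p_{i,y}(a)\leq\frac{p_{i,y}(a)}{p_{i,y}(b)}
    = \exp\big(-\beta\delta+\dotprod{a-b}{z(q)}\big).
\end{equation*}
So $\pi_i(y)$ tends to zero for each fixed $q$, and dominated convergence gives
the second statement.
\end{proof}

\begin{proof}[Proof of the upper bounds in Theorems~\ref{thm:mixed}
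and~\ref{thm:unmixed}]
In the unmixed case, \eqref{eqn:cauchy_binet} implies that
$\sqrt{\det\Sigma}\leq\sum_\sigma D(\sigma)\sqrt{W_\sigma}$. So, by
Proposition~\ref{prop:volume},
\begin{equation}
\label{eqn:upper}
E \leq \frac{1}{2^n J_k^{\,r}}\sum_\sigma I_\sigma(\beta).
\end{equation}

We show that the same inequality holds in the mixed case. The variance of
$\dotprod\cdot u$ under $p_{i,y}$ is
$\sum p_{i,y}(a)p_{i,y}(b)\dotprod{a-b}u^2$, where the sum is over the unordered
pairs $\{a,b\}\subset A_i$. Therefore,
\begin{equation*}
\Ex\big|\dotprod{g_i(y)}u\big|
   \leq \sqrt{2/\pi}\sum_{\{a,b\}}
          \sqrt{p_{i,y}(a)p_{i,y}(b)}\;|\dotprod{a-b}u|.
\end{equation*}
Lemma~\ref{lem:compare} now gives
\begin{equation*}
\Ex\big|\det\big(g_1(y),\dots,g_n(y)\big)\big|
   \leq (2/\pi)^{n/2}\sum_\sigma D(\sigma)\sqrt{W_\sigma(y)}.
\end{equation*}
By Lemma~\ref{lem:kac_rice}, we get $E\leq(2\pi)^{-n}\sum_\sigma I_\sigma(\beta)$.
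This is~\eqref{eqn:upper}, since $J_1=\pi$.

In both cases, Lemma~\ref{lem:limit} shows that the limit superior of $E$, as
$\beta$ tends to infinity, is at most $2^{-n}$ times the number of cells of
$\omega$. It remains to choose $\omega$ with as few cells as possible.
\end{proof}

We remark that, in the mixed case, bounding every term of~\eqref{eqn:upper} by
the first part of Lemma~\ref{lem:limit} recovers the upper bound of~\cite{ett}
quoted in the introduction.

\section{The cells of a random lifting}
\label{sec:random}

To prove the lower bounds, we must construct from arbitrary variances a lifting
having few cells. We take
\begin{equation*}
\omega_i(a) := \log c_i(a)-\log T_{i,a},
\end{equation*}
where the $T_{i,a}$ are independent exponential variables of mean $1$.
This lifting is almost surely generic. Observe that $A_i(y)$ is the set of points
minimizing $T_{i,a}/p_{i,y}(a)$. For fixed $y$, it is almost surely a single
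point, with law $p_{i,y}$. This is the classical link between Gumbel noise and
Luce's choice model~\cite{yellott}. The next lemma describes what happens at the
exceptional $y$ where there are ties. For random liftings in one variable, see
also~\cite{baccelli_tran}.

\begin{lemma}
\label{lem:probability}
The probability that a candidate $\sigma$ is a cell of $\omega$ is
\begin{equation*}
(k!)^r\,D(\sigma)\int_{\R^n}W_\sigma(y)\,\dee y.
\end{equation*}
\end{lemma}

\begin{proof}
Let $R_i:=\sum_{a\in\sigma_i}T_{i,a}$ and $Q_i:=(T_{i,a}/R_i)_{a\in\sigma_i}$.
Then $Q_i$ is uniform on $\Delta_k$, with density $k!$, and $R_i$ has the Gamma
law, so that $\Ex\,e^{-sR_i}=(1+s)^{-k-1}$. The $Q_i$, the $R_i$, and the
$T_{i,b}$ with $b\notin\sigma_i$ are all independent.

The point $y_\sigma$ is the one at which $T_{i,a}/p_{i,y}(a)$ is constant on each
$\sigma_i$. In other words, $q^\sigma(y_\sigma)=(Q_1,\dots,Q_r)$.
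By Lemma~\ref{lem:coordinates}, it has density
\begin{equation}
\label{eqn:density}
(k!)^r\,D(\sigma)\,W_\sigma(y)\prod_i\pi_i(y)^{-k-1}.
\end{equation}

Condition on $y_\sigma=y$. The constant value on $\sigma_i$ is $R_i/\pi_i(y)$.
So $\sigma$ is a cell exactly when $T_{i,b}>p_{i,y}(b)R_i/\pi_i(y)$, for all $i$
and all $b\in A_i\setminus\sigma_i$. The conditional probability of this is
\begin{equation*}
\prod_i\Ex\exp\Big(-R_i\,\frac{1-\pi_i(y)}{\pi_i(y)}\Big)
    = \prod_i\pi_i(y)^{k+1}.
\end{equation*}
Multiplying by~\eqref{eqn:density} and integrating gives the result.
\end{proof}

We also need a classical bound on the mean difference of a random variable,
which is a special case of~\cite{plackett_range}.

\begin{lemma}
\label{lem:gini}
If $Z$ and $Z'$ are independent real random variables having the same law, with
standard deviation $s$, then $\Ex|Z-Z'|\leq2s/\sqrt3$.
\end{lemma}

\begin{proof}
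We may assume that the mean is zero. Let $h\colon(0,1)\to\R$ be the quantile
function of $Z$. Since $h$ is non-decreasing,
$\Ex|Z-Z'|=2\int_0^1h(t)(2t-1)\,\dee t$. Now use the Cauchy--Schwarz inequality.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:mixed}]
Fix arbitrary variances. The least number of cells of a generic lifting is at
most the expected number of cells of $\omega$. So, by
Lemma~\ref{lem:probability},
\begin{equation*}
\mu(A_1,\dots,A_n)\leq\int_{\R^n}\sum_\sigma D(\sigma)\,W_\sigma(y)\,\dee y.
\end{equation*}
Applying Lemma~\ref{lem:gini} to $\dotprod\cdot u$ under the law $p_{i,y}$, we get
\begin{equation*}
\sum_{\{a,b\}\subset A_i}p_{i,y}(a)p_{i,y}(b)\,|\dotprod{a-b}u|
   \leq \sqrt{\frac{\dotprod{\Sigma_i(y)u}u}{3}}
   = \sqrt{\frac\pi6}\;\Ex\big|\dotprod{g_i(y)}u\big|.
\end{equation*}
Hence, by Lemma~\ref{lem:compare},
\begin{equation*}
\sum_\sigma D(\sigma)\,W_\sigma(y)
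   \leq (\pi/6)^{n/2}\,\Ex\big|\det\big(g_1(y),\dots,g_n(y)\big)\big|.
\end{equation*}
We integrate and use Lemma~\ref{lem:kac_rice} to conclude that
\begin{equation*}
\mu(A_1,\dots,A_n)
   \leq \Big(\frac{2\pi}{\sqrt3}\Big)^nE(A_1,\dots,A_n;c).
\qedhere
\end{equation*}
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:unmixed}]
The sum $(n+1)!\sum_\sigma W_\sigma(y)$ is the probability that $n+1$ independent
samples from $p_y$ are affinely independent, and so is at most $1$.
By Lemma~\ref{lem:probability}, the Cauchy--Schwarz inequality,
and~\eqref{eqn:cauchy_binet},
\begin{equation*}
\tau(A)\leq n!\int_{\R^n}\sum_\sigma D(\sigma)\,W_\sigma(y)\,\dee y
   \leq \sqrt{\frac{n!}{n+1}}\;J(A;c).
\end{equation*}
In view of Proposition~\ref{prop:volume}, it suffices to show that
$n!\,J_n^2\leq(n+1)(2\pi)^n$. The duplication formula gives
$n!=2^n\pi^{-1/2}\,\Gamma(\frac{n+1}2)\,\Gamma(\frac n2+1)$, and log-convexity
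gives $\Gamma(x+\frac12)\leq\sqrt x\,\Gamma(x)$. Therefore,
\begin{equation*}
n!\,J_n^2\leq(2\pi)^n\sqrt{\pi(n+1)/2}\leq(n+1)(2\pi)^n.
\qedhere
\end{equation*}
\end{proof}

\section{Equations with a common Newton polytope}
\label{sec:common}

Assume now that $\conv A_i=P$ for all $i$, and fix a generic lifting $\omega$ of
$(A_1,\dots,A_n)$. Given a flag $f$ of $P$ and a cell $\sigma$, form the graph on
$\{0,\dots,n\}$ whose $i$th edge joins the levels of the two points of
$\sigma_i$. We say that $\sigma$ is \emph{adapted} to $f$ if this graph is a
spanning tree. The following lemma is of Sperner type, and we prove it by a
degree argument.

\begin{lemma}
\label{lem:adapted}
Every flag has a cell adapted to it.
\end{lemma}

\begin{proof}
For $\beta\geq1$ and $y\in\R^n$, let $p_i^\beta(y)$ be the probability measure on
$A_i$ proportional to $\exp\big(\beta(\omega_i(a)+\dotprod ay)\big)$.
Let $q_i^\beta(y)\in\Delta_n$ be the vector of masses it gives to the levels of
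the flag $f$. By Lemma~\ref{lem:diffeo}, each $q_i^\beta$ is a diffeomorphism
from $\R^n$ to $\Delta_n$.

We claim that, if $|y_l|\to\infty$ and $\beta_l\geq1$, then, after passing to a
subsequence, there is a level whose mass under $p_i^{\beta_l}(y_l)$ tends to zero
for every $i$. Indeed, we may assume that $y_l/|y_l|$ converges to some $u$.
Let $G$ be the proper face of $P$ on which $\dotprod\cdot u$ is maximal.
Each $A_i$ contains the vertices of $G$, and so the mass of $A_i\setminus G$
tends to zero. Let $j$ be the least index such that $f_j\not\subset G$. Then
$G\cap f_j=f_{j-1}$, so $G$ has no point of level $j$. This proves the claim.

Let $\Phi_\beta:=\frac1n\sum_iq_i^\beta$. By the claim, the linear homotopy from
$q_1^\beta$ to $\Phi_\beta$ is a proper map from $[0,1]\times\R^n$ to $\Delta_n$.
So $\Phi_\beta$ has degree $\pm1$, and hence is surjective. Choose $y_\beta$ such
that $\Phi_\beta(y_\beta)$ is the barycenter of $\Delta_n$. By the claim again,
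these points form a bounded set. So, along some sequence of $\beta$ tending to
infinity, $y_\beta$ converges to a point $y^*$, and each $p_i^\beta(y_\beta)$
converges to a probability measure, which is supported on $A_i(y^*)$.

Let $q^*_{ij}$ be the mass that the $i$th limiting measure gives to level $j$.
Then,
\begin{equation*}
\sum_{j=0}^nq^*_{ij}=1 \quad\text{for all $i$},
\qquad\text{and}\qquad
\sum_{i=1}^nq^*_{ij}=\frac n{n+1} \quad\text{for all $j$}.
\end{equation*}
Every entry is less than $1$, so each $A_i(y^*)$ meets at least two levels.
Since $\omega$ is generic, the sets $A_i(y^*)$ have exactly two points each, and
form a cell. Consider a connected component of its graph, with $v$ vertices and
$e$ edges. Summing the corresponding entries $q^*_{ij}$ in two ways, we get
$e=vn/(n+1)$. So $n+1$ divides $v$, which means that the graph is connected.
Having $n$ edges, it is a tree.
\end{proof}

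\begin{proof}[Proof of Theorem~\ref{thm:common}]
Let $\sigma$ be a cell adapted to a flag $f$, and root the tree at the vertex
$n$. For each $j<n$, take the edge leading from $j$ towards the root, and let
$z_j$ be the point of level $j$ in the corresponding pair $\sigma_i$.
Each pair is used exactly once. So, for a given $\sigma$, there are at most
$2^nn!$ possibilities for the sequence $(z_0,\dots,z_{n-1})$.

This sequence determines $f$, because $f_j$ is the smallest face containing
$f_{j-1}$ and $z_j$. Thus each cell is adapted to at most $2^nn!$ flags.
By Lemma~\ref{lem:adapted}, there are at least $|\flags(P)|/(2^nn!)$ cells.
The bound on the expectation now follows from Theorem~\ref{thm:mixed}.
\end{proof}

\section{Examples}
\label{sec:examples}

\subsection{The square}
Let $A=\{0,1\}^2$ and $c\equiv1$. Then $p_y$ is a product measure, so
$J(A;c)=\pi^2$ and $E(A;c)=\pi/8$; compare~\cite{burgisser}.
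Theorem~\ref{thm:flags} gives the lower bound $1/3$, while every triangulation
gives the upper bound $1/2$. So the upper bound in Theorem~\ref{thm:unmixed} is
not an equality in general.

\subsection{Cross-polytopes}
Let $A_i=\{\pm e_1,\dots,\pm e_n\}$ for all $i$. Take a generic lifting with
$\omega_i$ close to $1$ on $\{\pm e_i\}$ and close to $0$ elsewhere.
The tuple $(\{\pm e_i\})_i$ is a cell. Its volume $2^n$ equals the normalized
mixed volume, so there is no other cell. The cross-polytope has $2^nn!$ flags, so
the bound on $\mu$ in Theorem~\ref{thm:common} is attained.
Moreover, $\Emin(A_1,\dots,A_n)\leq2^{-n}$, whereas by Theorem~\ref{thm:flags}
every unmixed system with this support has at least $1/(n+1)$ positive zeros on
average. The hypothesis of common variances in that theorem therefore cannot be
dropped.

\subsection{Zonotopes}
Theorem~\ref{thm:flags} can also be read as a statement about exponential
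families with finite support. Among those of dimension $n$, the family of all
distributions on $n+1$ points has the least Jeffreys integral, and every other
has at least $|\flags(P)|/(n+1)!$ times as much.

Consider for instance logistic regression with design vectors
$x_1,\dots,x_m\in\R^n$, where $m\geq n$. Here $A$ is the set of sums of subsets
of the design, and $c(a)$ is the number of subsets with sum $a$.
Dowty~\cite{dowty} proved that, when the design spans $\R^n$, the Fisher volume
lies between $\pi^n$ and $\binom mn\pi^n$. Suppose that every $n$ of the vectors
are linearly independent. Then $P$ is a zonotope with $2\binom m{n-1}$ facets,
each of which is a parallelotope. We obtain
\begin{equation*}
J(A;c)\geq\frac{2^nJ_n}{n(n+1)}\binom m{n-1}.
\end{equation*}
So, for fixed $n$, the volume grows at least like $m^{n-1}$.

\section{Some further remarks and questions}
\label{sec:questions}

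Theorems~\ref{thm:mixed} and~\ref{thm:unmixed} answer Question~\ref{q:main} up to
a factor that is exponential in $n$ and independent of the supports. They do not
give the exact infimum. Even for the square, we have shown only that it lies
between $1/3$ and $\pi/8$. Is the latter the true value? We also do not know the
best constant that can replace $\sqrt3/(2\pi)$ in Theorem~\ref{thm:mixed}.

For equations with a common Newton polytope, the cross-polytope suggests a sharp
form of Theorem~\ref{thm:common}.

\begin{question}
If $\conv A_i=P$ for all $i$, is it true that, for all variances,
\begin{equation*}
E(A_1,\dots,A_n;c)\geq\frac{|\flags(P)|}{4^n\,n!}\,?
\end{equation*}
\end{question}

Our proofs use the Gaussian law through the Kac--Rice formula. It would be
interesting to know whether lower bounds of the same order hold when the absolute
values of the coefficients are fixed and only their signs are random.

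\begin{thebibliography}{99}

\bibitem{azais_wschebor}
J.-M. Aza\"is and M. Wschebor,
\textit{Level sets and extrema of random processes and fields},
Wiley, 2009.

\bibitem{baccelli_tran}
F. Baccelli and N. M. Tran,
\textit{Zeros of random tropical polynomials, random polygons and
stick-breaking},
Trans. Amer. Math. Soc. \textbf{368} (2016), 7281--7303.

\bibitem{barany_buchta}
I. B\'ar\'any and C. Buchta,
\textit{Random polytopes in a convex polytope, independence of shape, and
concentration of vertices},
Math. Ann. \textbf{297} (1993), 467--497.

\bibitem{bernstein}
D. N. Bernstein,
\textit{The number of roots of a system of equations},
Funct. Anal. Appl. \textbf{9} (1975), 183--185.

\bibitem{burgisser}
P. B\"urgisser,
\textit{Real zeros of mixed random fewnomial systems},
Proc. ISSAC 2023, \texttt{arXiv:2301.00273}.

\bibitem{betc}
P. B\"urgisser, A. A. Erg\"ur, and J. Tonelli-Cueto,
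\textit{On the number of real zeros of random fewnomials},
SIAM J. Appl. Algebra Geom. \textbf{3} (2019), 721--732.

\bibitem{cencov}
N. N. \v Cencov,
\textit{Statistical decision rules and optimal inference},
Amer. Math. Soc., 1982.

\bibitem{triangulations}
J. A. De Loera, J. Rambau, and F. Santos,
\textit{Triangulations: structures for algorithms and applications},
Springer, 2010.

\bibitem{dowty}
J. G. Dowty,
\textit{Volumes of logistic regression models with applications to model
selection},
\texttt{arXiv:1408.0881}.

\bibitem{edelman_kostlan}
A. Edelman and E. Kostlan,
\textit{How many zeros of a random polynomial are real?},
Bull. Amer. Math. Soc. \textbf{32} (1995), 1--37.

\bibitem{ett}
A. A. Erg\"ur, M. L. Telek, and J. Tonelli-Cueto,
\textit{On the number of real zeros of random sparse polynomial systems},
\texttt{arXiv:2306.06784}.

\bibitem{huber_sturmfels}
B. Huber and B. Sturmfels,
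\textit{A polyhedral method for solving sparse polynomial systems},
Math. Comp. \textbf{64} (1995), 1541--1555.

\bibitem{jindal}
G. Jindal, A. Pandey, H. Shukla, and C. Zisopoulos,
\textit{How many zeros of a random sparse polynomial are real?},
Proc. ISSAC 2020.

\bibitem{luce}
R. D. Luce,
\textit{Individual choice behavior},
Wiley, 1959.

\bibitem{malajovich}
G. Malajovich,
\textit{On the expected number of real roots of polynomials and exponential
sums},
\texttt{arXiv:2204.06081}.

\bibitem{mathis}
L. Mathis,
\textit{Real Gaussian exponential sums via a real moment map},
\texttt{arXiv:2411.11345}.

\bibitem{mclennan}
A. McLennan,
\textit{The expected number of real roots of a multihomogeneous system of
polynomial equations},
Amer. J. Math. \textbf{124} (2002), 49--73.

\bibitem{plackett_range}
R. L. Plackett,
\textit{Limits of the ratio of mean range to standard deviation},
Biometrika \textbf{34} (1947), 120--122.

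\bibitem{plackett_permutations}
R. L. Plackett,
\textit{The analysis of permutations},
Appl. Statist. \textbf{24} (1975), 193--202.

\bibitem{rojas}
J. M. Rojas,
\textit{On the average number of real roots of certain random sparse polynomial
systems},
The mathematics of numerical analysis, Lectures in Appl. Math. \textbf{32},
Amer. Math. Soc., 1996, 689--699.

\bibitem{schutt}
C. Sch\"utt,
\textit{The convex floating body and polyhedral approximation},
Israel J. Math. \textbf{73} (1991), 65--77.

\bibitem{shub_smale}
M. Shub and S. Smale,
\textit{Complexity of Bezout's theorem II: volumes and probabilities},
Computational algebraic geometry, Progr. Math. \textbf{109}, Birkh\"auser, 1993,
267--285.

\bibitem{sturmfels}
B. Sturmfels,
\textit{Viro's theorem for complete intersections},
Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) \textbf{21} (1994), 377--386.

\bibitem{vitale}
R. A. Vitale,
\textit{Expected absolute random determinants and zonoids},
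Ann. Appl. Probab. \textbf{1} (1991), 293--300.

\bibitem{yellott}
J. I. Yellott, Jr.,
\textit{The relationship between Luce's choice axiom, Thurstone's theory of
comparative judgment, and the double exponential distribution},
J. Math. Psych. \textbf{15} (1977), 109--144.

\end{thebibliography}

\end{document}
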